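\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\p}{\mathfrak{p}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\boS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{step}{Step}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the KP I transonic limit of two-dimensional Gross-Pitaevskii travelling waves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of B\'ethuel, Gravejat and Saut that the minimizing travelling waves of the planar Gross-Pitaevskii equation converge, after rescaling, to ground states of the KP I equation in all the spaces $W^{k, q}(\R^2)$, $1 < q \leq + \infty$. The proof uses neither Fourier multiplier theorems nor concentration-compactness.
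\end{abstract}

\section{Introduction}

\subsection{Statement of the results}

The Gross-Pitaevskii equation
\begin{equation}
\label{GP}
\tag{GP}
i \partial_t \Psi = \Delta \Psi + \Psi (1 - |\Psi|^2) \quad \text{on } \R^2 \times \R
\end{equation}
is a standard model for superfluids and Bose-Einstein condensates. Its flow formally preserves the energy and the momentum
$$E(\Psi) = \frac{1}{2} \int_{\R^2} |\nabla \Psi|^2 + \frac{1}{4} \int_{\R^2} (1 - |\Psi|^2)^2, \qquad p(\Psi) = \frac{1}{2} \int_{\R^2} \langle i \partial_1 \Psi, \Psi - 1 \rangle,$$
where $\langle \cdot, \cdot \rangle$ is the real scalar product of $\C$. Both make sense on the space
$$W(\R^2) = \big\{ 1 + v : \ \nabla v, \Re v \in L^2(\R^2), \ \Im v \in L^4(\R^2), \ \nabla \Re v \in L^\frac{4}{3}(\R^2) \big\}.$$
A travelling wave of speed $c$ is a solution $\Psi = u(x_1 - c t, x_2)$ to \eqref{GP}, so that
\begin{equation}
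\label{TWc}
\tag{TWc}
i c \partial_1 u + \Delta u + u (1 - |u|^2) = 0.
\end{equation}
We are concerned with the following family, constructed by B\'ethuel, Gravejat and Saut.

\begin{theorem}[\cite{BGS2}]
\label{existence}
For each $\p > 0$, the infimum
$$E_{\min}(\p) = \inf \big\{ E(v) : v \in W(\R^2), \ p(v) = \p \big\}$$
is achieved by a map $u_\p$ which solves \eqref{TWc} for some speed $0 < c_\p < \sqrt{2}$.
\end{theorem}

As $\p \to 0$, the speed $c_\p$ approaches the speed of sound $\sqrt{2}$. The formal computations of \cite{IS, JR, JPR} predict that this regime is governed by the Kadomtsev-Petviashvili equation
\begin{equation}
\label{KP}
\tag{KP I}
\partial_t \psi + \psi \partial_1 \psi + \partial_1^3 \psi - \partial_1^{-1} \partial_2^2 \psi = 0.
\end{equation}
Its energy space $Y(\R^2)$ is the completion of $\partial_1 \boC_c^\infty(\R^2)$ for the norm given by
$$\| w \|_Y^2 = \int_{\R^2} \Big( w^2 + (\partial_1 w)^2 + (\partial_1^{-1} \partial_2 w)^2 \Big),$$
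and its solitary waves of speed $1$ are the non-zero solutions $w \in Y(\R^2)$ to
\begin{equation}
\label{SW}
\tag{SW}
\partial_1 w - w \partial_1 w - \partial_1^3 w + \partial_1^{-1} \partial_2^2 w = 0.
\end{equation}
The action and the energy of a function $w \in Y(\R^2)$ are
$$S(w) = \frac{1}{2} \| w \|_Y^2 - \frac{1}{6} \int_{\R^2} w^3, \qquad E_{KP}(w) = S(w) - \frac{1}{2} \int_{\R^2} w^2.$$
Let $\boS_{KP}$ be the infimum of $S$ over the solitary waves of speed $1$. Those which achieve it are called ground states.

Set $\eps_\p = (2 - c_\p^2)^\frac{1}{2}$ and $\eta_\p = 1 - |u_\p|^2$. The function $\eta_\p$ vanishes at infinity, and we translate $u_\p$ so that
\begin{equation}
\label{centre}
|\eta_\p(0)| = \| \eta_\p \|_{L^\infty}.
\end{equation}
We will see that $u_\p$ has no zero for small $\p$. We then write $u_\p = \varrho_\p e^{i \varphi_\p}$ and define
$$N_\p(x) = \frac{6}{\eps_\p^2} \, \eta_\p \Big( \frac{x_1}{\eps_\p}, \frac{\sqrt{2} x_2}{\eps_\p^2} \Big), \qquad \Theta_\p(x) = \frac{6 \sqrt{2}}{\eps_\p} \, \varphi_\p \Big( \frac{x_1}{\eps_\p}, \frac{\sqrt{2} x_2}{\eps_\p^2} \Big).$$
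The purpose of this paper is to give a simple proof of the next statement, which contains the main results of \cite{BGS1} (Theorem 2 and Proposition 2 there).

\begin{theorem}
\label{main}
Every sequence of positive numbers tending to $0$ has a subsequence $(\p_n)_{n \in \N}$ for which there is a ground state $N_0$ of \eqref{KP} such that
$$N_{\p_n} \to N_0 \quad \text{and} \quad \partial_1 \Theta_{\p_n} \to N_0 \quad \text{in } W^{k, q}(\R^2),$$
for all $k \in \N$ and all $1 < q \leq + \infty$.
\end{theorem}

The original proof has two main parts. In the first, the equation is expanded in powers of $\eps_\p$, and uniform bounds are derived from fractional Sobolev estimates on a family of kernels, Lizorkin's multiplier theorem, elliptic $L^q$-estimates for the phase, and a bootstrap on both the exponent and the number of derivatives. In the second, an expansion of the energy shows that $\partial_1 \Theta_\p$ almost minimizes $E_{KP}$ at fixed $L^2$-norm, and the concentration-compactness theorem of de Bouard and Saut \cite{dBS1} is applied. Chiron and Mari\c{s} \cite{CM} proved the convergence, with finitely many derivatives, for general nonlinearities and also in dimension three. Vassenet \cite{V} adapted the scheme of \cite{BGS1} to the Euler-Korteweg system. In the opposite direction, transonic travelling waves are built from a given solitary wave by perturbation arguments in \cite{LWWY, C}.

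We replace both parts by direct arguments. Apart from Theorem \ref{existence} and textbook inequalities, we only quote Pohozaev's identities for \eqref{SW} and \eqref{TWc}, the Lipschitz bound for solutions to \eqref{TWc}, and the polar form of the momentum. These facts are stated in Lemmas \ref{PohoKP} and \ref{basic}, and none of them concerns the transonic limit.

\begin{remark}
Liu, Wei and Yang \cite{LWY} have shown that the ground states are the translates of the lump
$$w_\ell(x) = \partial_1 \Big( \frac{24 x_1}{3 + |x|^2} \Big).$$
The maximum of $|w_\ell|$ is attained only at the origin, so their result, Theorem \ref{main} and \eqref{centre} imply that the whole family $N_\p$ converges to $w_\ell$. Our proof does not use the uniqueness of ground states, nor even their existence.
\end{remark}

\subsection{Some elements in the proofs}

Throughout, $K$ denotes positive constants which do not depend on $\p$. The minimality of $u_\p$ enters only through the following lemma.

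\begin{lemma}
\label{action}
As $\p \to 0$, we have $\| \eta_\p \|_{L^\infty} \to 0$ and $\eps_\p \to 0$. For small $\p$,
\begin{equation}
\label{apriori}
|N_\p(0)| \geq 3 \quad \text{and} \quad E(u_\p) \leq K \eps_\p.
\end{equation}
Moreover, the numbers $\mu_\p = \int_{\R^2} N_\p^2$ remain bounded as $\p \to 0$, and
\begin{equation}
\label{transverse}
\int_{\R^2} (\partial_2 \Theta_\p)^2 \leq \frac{\mu_\p}{2} - \frac{\mu_\p^3}{54 \boS_{KP}^2} + o(1).
\end{equation}
\end{lemma}

To obtain uniform bounds, we treat the modulus and the phase together. Consider the maps with values in $\R^5$
$$U_\p = \big( \eta_\p, \nabla \ln \varrho_\p, \nabla \varphi_\p \big), \qquad V_\p(x) = \frac{6}{\eps_\p^2} \, U_\p \Big( \frac{x_1}{\eps_\p}, \frac{\sqrt{2} x_2}{\eps_\p^2} \Big).$$
Such augmented unknowns are familiar from the study of the time-dependent problem \cite{BDD, BDS}. They turn \eqref{TWc} into a first order system whose nonlinearity is exactly quadratic, so that there are no remainder terms to estimate. The system yields a single pointwise inequality, in which $V \otimes V$ is the matrix of all products of two components of $V$.

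\begin{lemma}
\label{pointwise}
For small $\p$ and almost every $\xi \in \R^2$,
\begin{equation}
\label{key}
\Big( 1 + \min \Big\{ \xi_1^2, \frac{|\xi_1|}{\eps_\p} \Big\} + |\xi_2| \Big) \big| \widehat{V_\p}(\xi) \big| \leq K \big| \widehat{V_\p \otimes V_\p}(\xi) \big|.
\end{equation}
\end{lemma}

Thus $V_\p$ is one derivative smoother than its square. By \eqref{apriori}, it is bounded in $L^2(\R^2)$, but this is exactly the critical space for a gain of one derivative, and the bound is not small. The point is that at high frequencies the derivative $\partial_1$ is gained with a large constant. This constant replaces smallness in Ladyzhenskaya's inequality, and leads to

\begin{prop}
\label{bounds}
For small $\p$, all $k \in \N$ and all $1 < q \leq + \infty$,
\begin{equation}
\label{sobolev}
\| V_\p \|_{H^k} + \| N_\p \|_{W^{k, q}} + \eps_\p^{-2} \| N_\p - \partial_1 \Theta_\p \|_{W^{k, q}} \leq K(k, q).
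\end{equation}
\end{prop}

It follows that any weak limit $N_0$ of $N_\p$ is a solitary wave. By Pohozaev's identities, its action is $\int (\partial_1^{-1} \partial_2 N_0)^2$, so the left-hand side of \eqref{transverse} is asymptotically at least $S(N_0) \geq \boS_{KP}$. The cubic polynomial on the right-hand side has maximum $\boS_{KP}$ on $\R_+$, attained only at $3 \boS_{KP}$, which is the squared $L^2$-norm of a ground state. This shows at once that $N_0$ is a ground state and that the convergence is strong in $L^2(\R^2)$.

Several ingredients are borrowed. The comparison maps and the integral identities behind Lemma \ref{action} come from \cite{BGS2}. The fourth order equation for $\eta_\p$, and its use to identify the weak limit, are in \cite{BGS1}. The identity between action and transverse energy plays an important role in \cite{CM}. Finally, proving that a non-zero weak limit exhausts the least action is a classical device (see e.g. \cite{BL}).

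\subsection{Outline of the paper}

Section \ref{SecKP} collects what we need on solitary waves. In Section \ref{SecGP}, we write the first order system and prove Lemma \ref{action}. Lemma \ref{pointwise} is proved in Section \ref{SecSlow}, Proposition \ref{bounds} in Section \ref{SecBounds}, and Theorem \ref{main} in Section \ref{SecConv}. All norms are taken on $\R^2$, and $\widehat{g}(\xi) = \int_{\R^2} g(x) e^{- i x \cdot \xi} \, dx$.

\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Some properties of solitary waves}
\label{SecKP}

In Fourier variables, the squared norm of $Y(\R^2)$ has the weight $1 + \xi_1^2 + \xi_2^2/\xi_1^2$, which is at least $\max \{ 1, 2 |\xi_1|, 2 |\xi_2| \}$. Hence
\begin{equation}
\label{embedding}
Y(\R^2) \hookrightarrow H^\frac{1}{2}(\R^2) \hookrightarrow L^3(\R^2),
\end{equation}
and $S$ and $E_{KP}$ are continuous on $Y(\R^2)$. Since $\partial_1$ is injective on every space $H^s(\R^2)$, a function $w \in Y(\R^2)$ solves \eqref{SW} if and only if
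\begin{equation}
\label{SW2}
\partial_1^4 w - \Delta w = - \frac{1}{2} \partial_1^2 (w^2).
\end{equation}
Pohozaev's identities express that $S$ is stationary at a solution under multiplication by constants and under dilation of each variable. They take the following form.

\begin{lemma}[\cite{dBS2, G}]
\label{PohoKP}
Every solution $w \in Y(\R^2)$ to \eqref{SW} satisfies
$$S(w) = \int_{\R^2} (\partial_1^{-1} \partial_2 w)^2 = \frac{1}{3} \int_{\R^2} w^2 = \frac{1}{6} \| w \|_Y^2 = \frac{1}{12} \int_{\R^2} w^3.$$
\end{lemma}

With \eqref{embedding}, this gives $0 < S(w) \leq K S(w)^\frac{3}{2}$ for every solitary wave. Since the lump is a solitary wave, we conclude that $0 < \boS_{KP} < + \infty$.

We also need a way to recognize elements of $Y(\R^2)$.

\begin{lemma}
\label{inY}
If $w$, $\partial_1 w$ and $z$ belong to $L^2(\R^2)$ and $\partial_2 w = \partial_1 z$, then $w \in Y(\R^2)$ and $\partial_1^{-1} \partial_2 w = z$.
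\end{lemma}

\begin{proof}
Define $f_n \in H^2(\R^2)$ by $\widehat{f_n} = - i |\xi|^{-2} (\xi_1 \widehat{w} + \xi_2 \widehat{z})$ for $\frac{1}{n} < |\xi| < n$, and $\widehat{f_n} = 0$ elsewhere. Since $\xi_2 \widehat{w} = \xi_1 \widehat{z}$, we have $(\partial_1 f_n, \partial_2 f_n, \partial_1^2 f_n) \to (w, z, \partial_1 w)$ in $L^2(\R^2)$. It remains to use the density of $\boC_c^\infty(\R^2)$ in $H^2(\R^2)$.
\end{proof}

\section{Some properties of travelling waves}
\label{SecGP}

\subsection{General solutions}

The following standard facts can be found in Section 2 of \cite{BGS2}.

\begin{lemma}[\cite{BGS2}]
\label{basic}
Let $v \in W(\R^2)$ be a finite energy solution to \eqref{TWc} with $0 < c < \sqrt{2}$, and let $\eta = 1 - |v|^2$. Then $v$ is smooth, $\| v \|_{L^\infty} + \| \nabla v \|_{L^\infty}$ is bounded by a universal constant, and
\begin{equation}
\label{PohoGP}
E(v) = \int_{\R^2} |\partial_1 v|^2, \qquad E(v) - c p(v) = \int_{\R^2} |\partial_2 v|^2.
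\end{equation}
If $|v| \geq \frac{1}{2}$, then $v = \varrho e^{i \varphi}$ with $\varrho = |v|$ and $\varphi$ smooth, and $p(v) = \frac{1}{2} \int_{\R^2} \eta \partial_1 \varphi$.
\end{lemma}

Let $v$ be such a solution. Adding the two identities \eqref{PohoGP} gives
\begin{equation}
\label{potential}
\int_{\R^2} \eta^2 = 2 c p(v).
\end{equation}
Since $|\nabla \eta| \leq K$, we have $|\eta| \geq |\eta(x)|/2$ on the disc of centre $x$ and radius $|\eta(x)|/(2 K)$, whence
\begin{equation}
\label{small}
\| \eta \|_{L^\infty}^4 \leq K E(v).
\end{equation}

Assume now that $|\eta| \leq \frac{1}{2}$, and set $a = \nabla \ln \varrho$, $b = \nabla \varphi$ and $U = (\eta, a, b)$. Then $\nabla v = (a + i b) v$, so that $|U|^2 \leq \eta^2 + 2 |\nabla v|^2$ and
\begin{equation}
\label{UL2}
U \in L^2(\R^2) \cap L^\infty(\R^2), \qquad \| U \|_{L^2}^2 \leq 4 E(v).
\end{equation}
We divide \eqref{TWc} by $v$, take real and imaginary parts, and append the relation $\nabla \eta = - 2 \varrho^2 a$. The result is the system
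\begin{align}
\label{S1}
\div a - c b_1 + \eta & = |b|^2 - |a|^2,\\
\label{S2}
\div b + c a_1 & = - 2 a \cdot b,\\
\label{S3}
\nabla \eta + 2 a & = 2 \eta a.
\end{align}
Inserting \eqref{S3} into \eqref{S1}, and multiplying \eqref{S2} by $\varrho^2$, we obtain
\begin{align}
\label{modulus}
\eta - \frac{1}{2} \Delta \eta - c b_1 & = f, \qquad \text{where } f = |b|^2 - |a|^2 - \div(\eta a),\\
\label{phase}
\div b - \frac{c}{2} \partial_1 \eta & = \div(\eta b).
\end{align}
As $\Delta b_1 = \partial_1 \div b$, these two equations combine into
\begin{equation}
\label{fourth}
\Delta^2 \eta - 2 \Delta \eta + c^2 \partial_1^2 \eta = - 2 \Delta f - 2 c \, \partial_1 \div(\eta b).
\end{equation}

\begin{lemma}
\label{height}
If $|\eta| \leq \frac{1}{2}$ and $p(v) > 0$, then $\sup \eta \geq 1 - \frac{c^2}{2}$.
\end{lemma}

\begin{proof}
By \eqref{phase}, the field $\varrho^2 b - \frac{c}{2} (\eta, 0)$ is divergence-free. It is therefore orthogonal in $L^2(\R^2)$ to the curl-free field $b$, which means that $\int \varrho^2 |b|^2 = c p(v)$. By \eqref{potential} and the Cauchy-Schwarz inequality,
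$$4 p(v)^2 = \Big( \int_{\R^2} \eta b_1 \Big)^2 \leq \frac{1}{\inf \varrho^2} \int_{\R^2} \eta^2 \int_{\R^2} \varrho^2 |b|^2 = \frac{2 c^2 p(v)^2}{\inf \varrho^2}.$$
Hence $\inf \varrho^2 \leq \frac{c^2}{2}$.
\end{proof}

\subsection{Properties of $u_\p$}

We first bound $E_{\min}$ from above. The next lemma is a weak form of an estimate in \cite{BGS2}, and we include its proof.

\begin{lemma}
\label{test}
We have
$$\limsup_{\p \to 0} \frac{E_{\min}(\p) - \sqrt{2} \p}{\p^3} \leq - \frac{48 \sqrt{2}}{\boS_{KP}^2}.$$
\end{lemma}

\begin{proof}
Let $w = \partial_1 g \neq 0$, with $g \in \boC_c^\infty(\R^2)$ real-valued. For small $\delta > 0$, set
$$\varphi(x) = \frac{\delta}{6 \sqrt{2}} \, g \Big( \delta x_1, \frac{\delta^2 x_2}{\sqrt{2}} \Big), \qquad \eta = \sqrt{2} \partial_1 \varphi, \qquad v = \sqrt{1 - \eta} \, e^{i \varphi}.$$
Then $v - 1 \in \boC_c^\infty(\R^2)$, and $p(v) = \frac{1}{2} \int \eta \partial_1 \varphi = \frac{\delta}{72} \int w^2$. Since $\frac{1}{2} (\partial_1 \varphi)^2 + \frac{1}{4} \eta^2 = \frac{\sqrt{2}}{2} \eta \partial_1 \varphi$,
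$$E(v) - \sqrt{2} p(v) = \int_{\R^2} \Big( \frac{|\nabla \eta|^2}{8 (1 - \eta)} + \frac{(\partial_2 \varphi)^2}{2} - \frac{\eta |\nabla \varphi|^2}{2} \Big) = \frac{\sqrt{2} \delta^3}{144} E_{KP}(w) + O(\delta^5).$$
Choosing $\delta$ so that $p(v) = \p$, we find that the upper limit in the statement is at most
$$2592 \sqrt{2} \, E_{KP}(w) \Big( \int_{\R^2} w^2 \Big)^{-3}.$$
By density, this is true for all $w \in Y(\R^2) \setminus \{ 0 \}$. If $w$ is a solitary wave, Lemma \ref{PohoKP} gives $\int w^2 = 3 S(w)$ and $E_{KP}(w) = - S(w)/2$, so the last quantity equals $- 48 \sqrt{2}/S(w)^2$. We conclude by letting $S(w)$ tend to $\boS_{KP}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{action}]
By Lemma \ref{test}, $E(u_\p) \leq \sqrt{2} \p$ for small $\p$, so that $\| \eta_\p \|_{L^\infty} \to 0$ by \eqref{small}. Lemma \ref{height} and \eqref{centre} then give $|\eta_\p(0)| \geq \eps_\p^2/2$. This proves both $\eps_\p \to 0$ and $|N_\p(0)| \geq 3$. Next, by the second identity in \eqref{PohoGP} and Lemma \ref{test},
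\begin{equation}
\label{upper}
0 \leq \int_{\R^2} \varrho_\p^2 (\partial_2 \varphi_\p)^2 \leq E_{\min}(\p) - c_\p \p \leq \frac{\eps_\p^2 \, \p}{\sqrt{2} + c_\p} - \Big( \frac{48 \sqrt{2}}{\boS_{KP}^2} - o(1) \Big) \p^3.
\end{equation}
In particular $\p \leq K \eps_\p$, which completes the proof of \eqref{apriori}. A change of variables and \eqref{potential} yield
$$\mu_\p = \frac{18 \sqrt{2}}{\eps_\p} \int_{\R^2} \eta_\p^2 = \frac{36 \sqrt{2} \, c_\p \p}{\eps_\p} = \frac{72 \p}{\eps_\p} + o(1), \qquad \int_{\R^2} (\partial_2 \Theta_\p)^2 = \frac{72 \sqrt{2}}{\eps_\p^3} \int_{\R^2} (\partial_2 \varphi_\p)^2.$$
Hence $\mu_\p$ is bounded. Since $\varrho_\p \to 1$ uniformly, \eqref{transverse} follows on multiplying \eqref{upper} by $72 \sqrt{2}/\eps_\p^3$.
\end{proof}

\section{The system in the slow variables}
\label{SecSlow}

In this section and the next one, we take $v = u_\p$ and omit the index $\p$. By Lemma \ref{action}, we may assume that $|\eta| \leq \frac{1}{2}$ and $\eps \leq 1$, so that $1 \leq c < \sqrt{2}$.

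\subsection{Rescaled equations}

Let $T g(x) = 6 \eps^{-2} g(x_1/\eps, \sqrt{2} x_2/\eps^2)$. Then $V = T U = (N, A, B)$, where $A = T a$ and
\begin{equation}
\label{B}
B = T b = \Big( \frac{1}{\sqrt{2}} \partial_1 \Theta, \frac{\eps}{2} \partial_2 \Theta \Big).
\end{equation}
Write $\nabla_\eps = (\partial_1, \frac{\eps}{\sqrt{2}} \partial_2)$, and let $\div_\eps$ and $\Delta_\eps$ be the associated divergence and Laplacian. We have $T(\nabla g) = \eps \nabla_\eps T g$ and $T(g h) = \frac{\eps^2}{6} \, T g \, T h$. With the notation $F = |B|^2 - |A|^2 - \eps \div_\eps(N A)$, equations \eqref{S3}, \eqref{modulus} and \eqref{fourth} become
\begin{align}
\label{RA}
A & = - \frac{\eps}{2} \nabla_\eps N + \frac{\eps^2}{6} N A,\\
\label{RB}
N - \frac{c}{\sqrt{2}} \partial_1 \Theta & = \frac{\eps^2}{2} \Delta_\eps N + \frac{\eps^2}{6} F,\\
\label{RN}
\Delta_\eps^2 N - \Delta N & = - \frac{1}{3} \Delta_\eps F - \frac{c}{3} \, \partial_1 \div_\eps(N B).
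\end{align}

\subsection{The pointwise Fourier inequality}

\begin{proof}[Proof of Lemma \ref{pointwise}]
By \eqref{UL2}, the functions $\widehat{U}$ and $Q = |\widehat{U \otimes U}|$ belong to $L^2(\R^2)$. We claim that, almost everywhere,
\begin{equation}
\label{claim}
\omega |\widehat{U}| \leq K Q, \qquad \text{where } \omega(\xi) = \eps^2 + \min \{ \xi_1^2, |\xi_1| \} + |\xi_2|.
\end{equation}
Since $T(U \otimes U) = \frac{\eps^2}{6} V \otimes V$, inequality \eqref{key} follows by evaluating \eqref{claim} at $(\eps \xi_1, \eps^2 \xi_2/\sqrt{2})$.

The fields $a$ and $b$ are curl-free, so $|\xi \cdot \widehat{a}| = |\xi| |\widehat{a}|$ and $|\xi \cdot \widehat{b}| = |\xi| |\widehat{b}|$. The system \eqref{S1}--\eqref{S3} therefore gives
$$|\xi| |\widehat{U}| \leq K_0 \big( |\widehat{U}| + Q \big)$$
for a universal constant $K_0 \geq 1$. If $|\xi| \geq 2 K_0$, then $|\xi| |\widehat{U}| \leq 2 K_0 Q$ and $\omega \leq 3 |\xi|$, so \eqref{claim} holds.

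Assume now that $0 < |\xi| \leq 2 K_0$. By \eqref{S3}, \eqref{phase} and the definition of $f$,
$$|\widehat{a}| + |\widehat{b}| \leq K \big( |\widehat{\eta}| + Q \big) \quad \text{and} \quad |\widehat{f}| \leq K Q.$$
Dividing the Fourier transform of \eqref{fourth} by $|\xi|^2$, we get
$$L |\widehat{\eta}| \leq K Q, \qquad \text{where } L(\xi) = |\xi|^2 + 2 - c^2 \frac{\xi_1^2}{|\xi|^2} = \eps^2 + |\xi|^2 + c^2 \frac{\xi_2^2}{|\xi|^2}.$$
Since $L \leq 4 K_0^2 + 2$, it follows that $L |\widehat{U}| \leq K Q$. Finally, $L \geq \eps^2 + \xi_1^2$, and $L \geq 2 c |\xi_2| \geq |\xi_2|$ by the arithmetic-geometric mean inequality. Hence $\omega \leq 2 L$, and \eqref{claim} holds again.
\end{proof}

\section{Sobolev bounds for $V_\p$, $N_\p$ and $\Theta_\p$}
\label{SecBounds}

We prove Proposition \ref{bounds} in three steps. By \eqref{UL2} and \eqref{apriori}, the map $V$ belongs to $L^\infty(\R^2)$, and
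\begin{equation}
\label{VL2}
\| V \|_{L^2}^2 = \frac{18 \sqrt{2}}{\eps} \| U \|_{L^2}^2 \leq K.
\end{equation}
Distinguishing the cases $|\xi_1| \leq \lambda$ and $|\xi_1| \geq \lambda$, we see that
\begin{equation}
\label{lambda}
\lambda |\xi_1| \leq \lambda^2 + \min \Big\{ \xi_1^2, \frac{|\xi_1|}{\eps} \Big\} \qquad \text{whenever } 1 \leq \lambda \leq \frac{1}{\eps}.
\end{equation}
With $\lambda = 1$, inequality \eqref{key} and Plancherel's formula give
\begin{equation}
\label{gain}
\| V \|_{H^{k + 1}} \leq K(k) \| V \otimes V \|_{H^k}, \qquad k \in \N.
\end{equation}
As $V \in L^2(\R^2) \cap L^\infty(\R^2)$, the cases $k = 0$ and $k = 1$ show in turn that $V \in H^1(\R^2)$ and $V \in H^2(\R^2)$. The quantities which we absorb below are therefore finite.

\begin{step}
\label{stepH1}
For small $\p$, we have $\| V \|_{H^1} \leq K$.
\end{step}

Let $X = \| V \|_{L^4}^2 = \| V \otimes V \|_{L^2}$. By \eqref{key} and \eqref{lambda}, for $1 \leq \lambda \leq 1/\eps$,
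$$\| \partial_1 V \|_{L^2} \leq \lambda \| V \|_{L^2} + \frac{K X}{\lambda}, \qquad \| \partial_2 V \|_{L^2} \leq K X.$$
We insert these bounds into the product form of Ladyzhenskaya's inequality,
$$\| V \|_{L^4}^4 \leq 4 \| V \|_{L^2}^2 \| \partial_1 V \|_{L^2} \| \partial_2 V \|_{L^2},$$
which is obtained by integrating the product of the two inequalities $|V|^2 \leq 2 \int_\R |V| |\partial_j V| \, dx_j$. Using \eqref{VL2} and dividing by $X$, we find
$$X \leq K_1 \Big( \lambda + \frac{X}{\lambda} \Big),$$
where $K_1 \geq 1$ depends neither on $\p$ nor on $\lambda$. Since $\eps \to 0$, the choice $\lambda = 2 K_1$ is allowed for small $\p$, and it gives $X \leq 4 K_1^2$. Step \ref{stepH1} now follows from \eqref{gain} with $k = 0$.

\begin{step}
\label{stepHk}
For all $k \in \N$, we have $\| V \|_{H^k} \leq K(k)$.
\end{step}

By \eqref{gain}, Step \ref{stepH1} and Agmon's inequality $\| V \|_{L^\infty}^2 \leq K \| V \|_{L^2} \| V \|_{H^2}$,
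$$\| V \|_{H^2} \leq K \| V \|_{L^\infty} \| V \|_{H^1} \leq K \| V \|_{H^2}^\frac{1}{2},$$
so that $\| V \|_{H^2} \leq K$. For $k \geq 2$, the space $H^k(\R^2)$ is an algebra, and \eqref{gain} gives $\| V \|_{H^{k + 1}} \leq K(k) \| V \|_{H^k}^2$. This proves Step \ref{stepHk}.

\begin{step}
\label{stepLq}
For all $k \in \N$ and $1 < q \leq + \infty$, we have $\| N \|_{W^{k, q}} \leq K(k, q)$.
\end{step}

For $q \geq 2$, this follows from Step \ref{stepHk} by Sobolev embedding. Let $1 < q < 2$. The right-hand side of \eqref{RN} has the form $- \sum_{j, l} \partial_j \partial_l G_{j l}$, where each $G_{j l}$ is a linear combination, with bounded constant coefficients, of the entries of $V \otimes V$ and of their first derivatives. By Step \ref{stepHk}, the functions $G_{j l}$ are bounded in $W^{k + 2, 1}(\R^2)$. Solving \eqref{RN}, we get
\begin{equation}
\label{convolution}
N = \sum_{j, l = 1}^2 \kappa_{j l} \star (1 - \Delta) G_{j l}, \qquad \widehat{\kappa_{j l}}(\xi) = \frac{\xi_j \xi_l}{(1 + |\xi|^2) D(\xi)},
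\end{equation}
where $D = |\xi|^2 + s^4$ and $s = (\xi_1^2 + \frac{\eps^2}{2} \xi_2^2)^\frac{1}{2}$. We have $|\xi|^2 \leq D$ and $s^3 \leq s^2 + s^4 \leq D$, so that $|\nabla D| \leq 2 |\xi| + 4 s^3 \leq (2 |\xi|^{-1} + 4) D$. Consequently,
$$|\widehat{\kappa_{j l}}(\xi)| + |\nabla \widehat{\kappa_{j l}}(\xi)| \leq K \, \frac{1 + |\xi|^{-1}}{1 + |\xi|^2}.$$
Since $\widehat{\kappa_{j l}}$ is bounded, and smooth away from the origin, its pointwise gradient is also its distributional gradient. Thus $\widehat{\kappa_{j l}}$ is bounded in $W^{1, r}(\R^2)$ for each $1 < r < 2$, uniformly in $\eps$. Taking for $r$ the conjugate exponent of $2 q$, we deduce from the H\"older and Hausdorff-Young inequalities that
$$\| \kappa_{j l} \|_{L^q} \leq \big\| (1 + |x|)^{-1} \big\|_{L^{2 q}} \big\| (1 + |x|) \kappa_{j l} \big\|_{L^{2 q}} \leq K(q).$$
Step \ref{stepLq} follows by applying Young's inequality to \eqref{convolution}.

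\begin{proof}[End of the proof of Proposition \ref{bounds}]
By Steps \ref{stepHk} and \ref{stepLq}, the right-hand side of \eqref{RB} is $O(\eps^2)$ in $W^{k, q}(\R^2)$. Since $c/\sqrt{2} = 1 + O(\eps^2)$, so is $N - \partial_1 \Theta$.
\end{proof}

\section{Convergence towards \eqref{KP}}
\label{SecConv}

Consider a sequence of momenta tending to $0$. By Lemma \ref{action} and Proposition \ref{bounds}, it has a subsequence $(\p_n)_{n \in \N}$ such that
$$N_{\p_n} \rightharpoonup N_0 \ \text{in } H^2(\R^2), \qquad \partial_2 \Theta_{\p_n} \rightharpoonup Z \ \text{in } L^2(\R^2), \qquad \mu_{\p_n} \to \mu \geq 0.$$

\subsection{The weak limit}

\begin{lemma}
\label{weak}
The function $N_0$ is a non-zero solution to \eqref{SW} in $Y(\R^2)$, and $\partial_1^{-1} \partial_2 N_0 = Z$.
\end{lemma}

\begin{proof}
By Rellich's theorem, $N_{\p_n} \to N_0$ locally uniformly, so $|N_0(0)| \geq 3$ by \eqref{apriori}. By \eqref{sobolev}, the functions $\partial_1 \Theta_{\p_n}$ have the same local limit. Hence $\partial_2 N_0 = \partial_1 Z$, and Lemma \ref{inY} shows that $N_0 \in Y(\R^2)$ and $\partial_1^{-1} \partial_2 N_0 = Z$.

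By \eqref{RA} and \eqref{sobolev}, $A_{\p_n} \to 0$ in $L^2(\R^2)$. By \eqref{B} and the $L^2$-bound on $\partial_2 \Theta_{\p_n}$, we have $B_{\p_n} \to (N_0/\sqrt{2}, 0)$ in $L^2_{\rm loc}(\R^2)$. It follows that $F_{\p_n} \to N_0^2/2$ and $c_{\p_n} N_{\p_n} B_{\p_n} \to (N_0^2, 0)$ as distributions. Passing to the limit in \eqref{RN}, we obtain
$$\partial_1^4 N_0 - \Delta N_0 = - \Big( \frac{1}{6} + \frac{1}{3} \Big) \partial_1^2 (N_0^2),$$
which is \eqref{SW2}.
\end{proof}

\subsection{Strong convergence}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{weak} and \ref{PohoKP}, weak lower semicontinuity and \eqref{transverse},
$$\boS_{KP} \leq S(N_0) = \int_{\R^2} Z^2 \leq \frac{\mu}{2} - \frac{\mu^3}{54 \boS_{KP}^2} = \boS_{KP} - \frac{(\mu - 3 \boS_{KP})^2 (\mu + 6 \boS_{KP})}{54 \boS_{KP}^2}.$$
This forces $S(N_0) = \boS_{KP}$ and $\mu = 3 \boS_{KP}$. The first equality says that $N_0$ is a ground state. The second one and Lemma \ref{PohoKP} give
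$$\lim_{n \to + \infty} \int_{\R^2} N_{\p_n}^2 = 3 S(N_0) = \int_{\R^2} N_0^2,$$
so that $N_{\p_n} \to N_0$ strongly in $L^2(\R^2)$.

The bounds on $N_\p$ in \eqref{sobolev} pass to the limit $N_0$. By interpolation, the convergence holds in every $H^m(\R^2)$, hence in $W^{k, q}(\R^2)$ for $2 \leq q \leq + \infty$. For $1 < q < 2$, we choose $1 < q_0 < q$ and interpolate between the bound in $W^{k, q_0}(\R^2)$ and the convergence in $H^k(\R^2)$. Finally, by \eqref{sobolev}, $\partial_1 \Theta_{\p_n} - N_{\p_n}$ tends to $0$ in all these spaces.
\end{proof}

\end{document}
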